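\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D^2}
\newcommand{\F}{\mathcal F}
\newcommand{\OO}{\mathcal O}
\newcommand{\RR}{\mathcal R}
\newcommand{\tp}[1]{\partial_{#1}^{\mathrm{top}}}
\newcommand{\bt}[1]{\partial_{#1}^{\mathrm{bot}}}

\title{Uncrossing transverse trajectories in Foliated Brouwer Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Le Calvez, every Brouwer homeomorphism admits a foliation $\F$ of the plane by Brouwer lines. Schuback showed that finitely many orbits, no two of which meet the same leaf, lie on proper lines transverse to $\F$ that form a chord diagram, in which two chords meet exactly when their orbits have a weak $\F$-transverse intersection. We give a short proof. We take transverse lines with the correct ends and the fewest crossings, without asking them to contain the orbits, and then slide them onto the orbits along the leaves. The two other theorems of Schuback's paper are proved along the way.
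\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An orientation-preserving homeomorphism $f$ of $\R^2$ without fixed points is called a \emph{Brouwer homeomorphism}. An oriented proper line $\lambda$ has a left side $L(\lambda)$ and a right side $R(\lambda)$, and it is a \emph{Brouwer line} if $f(\overline{L(\lambda)})\subset L(\lambda)$. Brouwer \cite{Bro} proved that such lines cover the plane. Le Calvez showed that they can be chosen coherently.

\begin{theorem*}[Le Calvez \cite{LC04}]
Every Brouwer homeomorphism admits an oriented topological foliation of the plane whose leaves are all Brouwer lines.
\end{theorem*}

Each orbit then lies on a path that crosses the leaves from right to left. These paths are the basic objects of the forcing theory of Le Calvez and Tal \cite{LCT}, but they need not be proper, and two of them may meet many times. Schuback \cite{Sch1} showed how to choose them proper and in minimal position, and later applied his methods \cite{Sch2} to Handel's homotopy Brouwer theory \cite{Han}. Here we prove the three theorems of \cite{Sch1} by a shorter route, using none of the results of that paper.

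\subsection*{Description of the results}
The definitions and statements below come from \cite{Sch1}. Fix $f$ and a foliation $\F$ by Brouwer lines of $f$. We identify a set of leaves with their union.

A \emph{transversal} is a path $\gamma:\R\to\R^2$ positively transverse to $\F$, that is, crossing each leaf it meets from right to left. The set $C_\gamma$ of these leaves is called a \emph{leaf domain}. The leaves that have points of an orbit $O$ on both sides form a leaf domain $C_O$. A \emph{proper transverse trajectory} of $O$ is a proper transversal containing $O$.

For a leaf domain $A$, let $\partial_LA$ be the set of leaves of $\partial A$ that lie in $L(\phi)$ for all $\phi\in A$, and define $\partial_RA$ likewise. Each of these sets is totally ordered: $\psi\prec\psi'$ if disjoint transverse arcs joining a leaf of $A$ to $\psi$ and to $\psi'$ meet that leaf in this order. A \emph{cut} is a partition into an initial part and a final part, either of which may be empty.

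\begin{thmx}\label{A}
For $*\in\{L,R\}$, every orbit $O$ determines a cut $(\tp*O,\bt*O)$ of $\partial_*C_O$. The orbit has a proper transverse trajectory, and every such trajectory $\Gamma$ satisfies
\[
\tp*O=\partial_*C_O\cap L(\Gamma),\qquad \bt*O=\partial_*C_O\cap R(\Gamma).
\]
\end{thmx}

Let $O,O'$ be orbits with $A=C_O\cap C_{O'}\neq\varnothing$. They are \emph{forward asymptotic} if $C_O$ and $C_{O'}$ coincide on the left of some leaf of $A$ and their cuts of $\partial_LC_O=\partial_LC_{O'}$ agree. One writes $O\lesssim_LO'$ if one of the following holds:
\begin{enumerate}[(L1)]
\item there are leaves $\psi\prec\psi'$ of $\partial_LA$ with $\psi\in C_O$ and $\psi'\in C_{O'}$;
\item some leaf of $\partial_LA$ belongs to $C_O\cap\tp LO'$;
\item some leaf of $\partial_LA$ belongs to $C_{O'}\cap\bt LO$;
\item $\partial_LA=\partial_LC_O=\partial_LC_{O'}$ and $\tp LO\subset\tp LO'$.
\end{enumerate}
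Replacing left by right defines \emph{backward asymptotic} orbits and the relation $\lesssim_R$.

\begin{definition}
Two orbits have a \emph{weak $\F$-transverse intersection} if they cross a common leaf, are neither forward nor backward asymptotic, and can be named $O,O'$ so that $O\lesssim_LO'$ and $O'\lesssim_RO$.
\end{definition}

From now on $\OO$ is a finite set of orbits for which $\F$ is \emph{generic}: no leaf meets two of them.

\begin{thmx}\label{B}
Suppose that a leaf $\phi$ belongs to $C_O$ for all $O\in\OO$. Then the orbits have proper transverse trajectories $\Gamma_O$ that are pairwise disjoint in $\overline{L(\phi)}$. Moreover, if $\Gamma_O$ meets $\phi$ before $\Gamma_{O'}$ does, for the orientation of $\phi$, then $O\lesssim_LO'$. The same holds with $R$ in place of $L$.
\end{thmx}

The main result is the following. We write $\D$ for the open unit disk.

\begin{thmx}\label{C}
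The orbits of $\OO$ have proper transverse trajectories $\Gamma_O$ with these properties.
\begin{enumerate}[\upshape(i)]
\item For $O\ne O'$, the lines $\Gamma_O$ and $\Gamma_{O'}$ meet exactly once if $O$ and $O'$ have a weak $\F$-transverse intersection, and are disjoint otherwise.
\item There is a homeomorphism $\varphi:\R^2\to\D$ such that the image of each leaf extends to an arc with two distinct endpoints on $\partial\D$, and the $\varphi(\Gamma_O)$ are straight chords with pairwise distinct endpoints.
\end{enumerate}
\end{thmx}

The proof in \cite{Sch1} decides in advance where each crossing will occur. For this it proves that $\lesssim_L$ and $\lesssim_R$ are transitive on the orbits crossing a leaf, establishes Theorem~\ref{B}, decomposes the crossed leaves into maximal leaf domains, and glues local constructions governed by two further families of orders. Our proof of Theorem~\ref{C} needs none of these steps. We measure position along the leaves with a flow, so that transversals become graphs of real functions. We then allow the lines to miss the orbits, provided that they have the correct ends. Such lines can be cut and reconnected, and a family with the fewest crossings automatically has the intersections in (i). One homeomorphism along the leaves then moves the lines onto the orbits.

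Several ingredients are borrowed. The only dynamical step, Lemma~\ref{lem:sign}, is Schuback's observation \cite[\S3.2]{Sch1}, phrased in terms of the ends of a strip. Reconnecting curves at a crossing is a classical device \cite{FHS}, used for transverse paths in \cite{LCT}. For (ii) we use the circle at infinity of Mather \cite{Mat} and Bonatti \cite{Bon}, as does \cite[Remark 9.1]{Sch1}. This only produces arcs in the disk, and an arrangement of arcs need not be homeomorphic to one of segments \cite{Rin56}. We straighten the arcs by the triangle flips of Ringel \cite{Rin57}.

\section{Preliminaries}

\subsection{Planar topology}
Lines and rays are proper embeddings of $\R$ and $[0,\infty)$. We use the Jordan--Schoenflies theorem freely. For oriented lines, write $\lambda<\mu$ if $\overline{L(\mu)}\subset L(\lambda)$. The \emph{strip} $S(\lambda,\mu)=\overline{L(\lambda)}\setminus L(\mu)$ is then homeomorphic to $[0,1]\times\R$. Both $\lambda$ and $\mu$ run from one of its ends, called \emph{negative}, to the other, called \emph{positive}.

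Rays with pairwise disjoint germs at infinity are cyclically ordered. A subset of a cyclically ordered set is \emph{separating} if it meets the open interval $(x,y)$ for all $x\neq y$. The next theorem is used only for Theorem~\ref{C}(ii).

\begin{theorem}[{Bonatti \cite[Theorem 6 of the arXiv version]{Bon}}]\label{thm:bonatti}
Let $\RR=\bigsqcup_i\RR_i$ be a countable disjoint union of sets of rays, the germs in $\RR$ being pairwise disjoint. Suppose that each $\RR_i$ has a countable subset that is separating in $\RR_i$. Then there is a homeomorphism $\R^2\to\D$ under which every ray of $\RR$ converges to a point of $\partial\D$, and distinct rays of the same $\RR_i$ converge to distinct points.
\end{theorem}

\subsection{Topological planar foliations}
The leaves of $\F$ are partially ordered by $<$, and they increase strictly along a transversal. By Whitney's theorem \cite{Whi} (see also \cite{AO}), the leaves of an oriented topological foliation are the oriented orbits of a continuous flow $(\Phi_t)_{t\in\R}$. Fix such a flow and write $z+t=\Phi_t(z)$. For $z,z'$ on the same leaf, let $z'-z$ be the unique $t$ with $z+t=z'$.

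Let $\gamma$ be a transversal. The map $(s,t)\mapsto\gamma(s)+t$ is continuous and injective, so by invariance of domain it is a homeomorphism of $\R^2$ onto the open set $C_\gamma$. We call $(s,t)$ the \emph{coordinates of $\gamma$}. The parameter $s$ identifies the ordered set $C_\gamma$ with $\R$. Its \emph{forward end} is $s\to+\infty$ and its \emph{backward end} is $s\to-\infty$. We write $\gamma(\phi)$ for the point of $\gamma$ on a leaf $\phi\in C_\gamma$.

If $\phi<\chi<\phi'$, then $\chi$ separates $\phi$ from $\phi'$. Hence, for a second transversal $\gamma'$, the set $C_\gamma\cap C_{\gamma'}$ is an open interval of both domains, and $\gamma'-\gamma$ is a continuous real function on it. Conversely, $\gamma+u$ is a transversal for every continuous $u:C_\gamma\to\R$.

Let $A$ be a leaf domain. For each $\psi\in\partial_LA$ choose a transversal $\sigma_\psi$ meeting $\psi$.

\begin{lemma}\label{lem:limit}
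\leavevmode
\begin{enumerate}[\upshape(i)]
\item There is $\phi_0\in A$ such that the leaves of $A$ greater than $\phi_0$ are exactly those met by $\sigma_\psi$ between $\phi_0$ and $\psi$.
\item Let $z_k\in\phi_k$, where $\phi_k$ tends to the forward end of $A$. All accumulation points of $(z_k)$ lie on leaves of $\partial_LA$. There is none on $\psi$ if and only if $|z_k-\sigma_\psi(\phi_k)|\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $\psi\in\partial_LA$, the path $\sigma_\psi$ meets leaves of $A$ arbitrarily close to $\psi$, all of them before $\psi$. Let $\phi_0$ be one of them. The interval $A\cap C_{\sigma_\psi}$ contains every leaf met between $\phi_0$ and $\psi$. Conversely, a leaf of $A$ greater than $\phi_0$ separates $\phi_0$ from $\psi$, so it is met in between.

(ii) An accumulation point lies in $\overline A$ and in $L(\phi)$ for every $\phi\in A$, so its leaf belongs to $\partial_LA$. The second assertion is read off in the coordinates of $\sigma_\psi$.
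\end{proof}

By (i), a transversal meets at most one leaf of $\partial_LA$. Countably many transversals meet all the leaves, so $\partial_LA$ is countable. Also by (i), if $\partial_LA$ and $\partial_LB$ share a leaf, then $A$ and $B$ coincide near their forward ends.

By (ii) and continuity, for $\psi\neq\psi'$ the function $\sigma_{\psi'}-\sigma_\psi$ tends to $+\infty$ or to $-\infty$ at the forward end of $A$. Other choices of $\sigma_\psi,\sigma_{\psi'}$ change it by a function bounded near that end. The difference of two disjoint arcs has constant sign, so
\begin{equation}\label{eq:order}
\psi\prec\psi'\iff\sigma_{\psi'}-\sigma_\psi\to+\infty .
\end{equation}

\subsection{Foliated Brouwer Theory}
We use two standard facts. First, every orbit $x_n=f^n(x)$ leaves each compact set as $n\to\pm\infty$ \cite{Bro}. Second, each point is joined to its image by a positively transverse arc \cite{LC05,LCT}. Concatenating such arcs gives a transversal $\gamma$ with $\gamma(n)=x_n$. Any transversal containing an orbit $O$ crosses exactly the leaves of $C_O$, since the points $x_n$ must tend to its two ends.

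Replacing $f$ by $f^{-1}$ and reversing the orientation of the plane exchanges left with right and forward with backward, and keeps the flow. So each statement about forward ends has a backward version, which we use without comment.

\section{Asymptotic behavior of orbits}

\subsection{The cuts}
Let $O=\{x_n\}$ be an orbit, and let $\phi_n$ be the leaf of $x_n$.

\begin{lemma}\label{lem:sign}
For each $\psi\in\partial_LC_O$, the sequence $x_n-\sigma_\psi(\phi_n)$ tends to $+\infty$ or to $-\infty$ as $n\to+\infty$.
\end{lemma}

\begin{proof}
Its absolute value tends to infinity by Lemma~\ref{lem:limit}, so we must show that its sign is eventually constant. Take $N$ such that $\sigma_\psi$ meets $\phi_N$. For $n\geq N$, the point $x_n$ lies in the strip $S=S(\phi_N,\psi)$. A compact subarc of $\sigma_\psi$ cuts $S$ into a positive and a negative half, and the sign records which half contains $x_n$.

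Since $\phi_N$ and $\psi$ are Brouwer lines, $S'=S(\phi_N,f(\psi))$ contains both $S$ and $f(S)$. The inclusion $S\to S'$ preserves the signs of the ends, as one sees along $\phi_N$. So does $f:S\to S'$, as one sees along $\psi$. If the sign changed infinitely often, then along a subsequence $x_n$ would tend to the positive end of $S$ and $x_{n+1}$ to the negative end. Thus $f(x_n)=x_{n+1}$ would tend to both ends of $S'$, which is absurd.
\end{proof}

Let $\tp LO$ and $\bt LO$ consist of the leaves $\psi$ for which the limit is $+\infty$ and $-\infty$, respectively. By \eqref{eq:order}, they form a cut. Letting $n\to-\infty$ defines $\tp RO$ and $\bt RO$ in the same way.

\begin{definition}
A \emph{model} of $O$ is a transversal $\Gamma$ with $C_\Gamma=C_O$ such that, at the forward end,
\[
\Gamma-\sigma_\psi\to+\infty\quad\text{for }\psi\in\tp LO,\qquad
\Gamma-\sigma_\psi\to-\infty\quad\text{for }\psi\in\bt LO,
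\]
and the same holds at the backward end with $R$ in place of $L$.
\end{definition}

A model need not contain $O$. It is proper by Lemma~\ref{lem:limit}(ii). Whether a transversal is a model depends only on its two tails, and forward asymptotic orbits impose the same conditions on the forward tail.

\subsection{Proper transverse trajectories}

\begin{proof}[Proof of Theorem~\ref{A}]
Take a transversal $\gamma$ with $\gamma(n)=x_n$ and use its coordinates. Enumerate $\partial_LC_O$ as $\psi_1,\psi_2,\dots$ (the list may be finite or empty), and put $v_i=\sigma_{\psi_i}-\gamma$. For $m\ge1$ set
\[
a_m=m+\max\{v_i: i\le m,\ \psi_i\in\tp LO\},\qquad
b_m=-m+\min\{v_i: i\le m,\ \psi_i\in\bt LO\},
\]
where $\max\varnothing=-\infty$ and $\min\varnothing=+\infty$. By \eqref{eq:order} and Lemma~\ref{lem:sign}, there are integers $0<N_1<N_2<\cdots$ such that on $[N_m,\infty)$ these functions are defined, $a_m<b_m$, and $a_m(n)<0<b_m(n)$ at every integer $n$.

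For $s\in[N_m,N_{m+1}]$, let $u(s)$ be the point of $[a_m(s),b_m(s)]$ nearest to $0$. Do the same at the backward end, and put $u=0$ in between. Each piece of $u$ is continuous and vanishes at the integers, so $u$ is continuous. By construction $\gamma+u$ is a model containing $O$, hence a proper transverse trajectory.

Now let $\Gamma$ be any proper transverse trajectory of $O$, and let $\psi\in\partial_LC_O$. By Lemma~\ref{lem:limit}(ii) and continuity, $\Gamma-\sigma_\psi$ tends to $+\infty$ or $-\infty$. The sign can be read on $O\subset\Gamma$, so $\Gamma$ is a model. Leaves cross $\Gamma$ from $L(\Gamma)$ to $R(\Gamma)$. Hence, for $\phi$ near the forward end, $\sigma_\psi(\phi)$ lies in $L(\Gamma)$ if $\psi\in\tp LO$ and in $R(\Gamma)$ otherwise. These points converge to a point of $\psi$, and $\psi$ is disjoint from $\Gamma$. This gives the two equalities.
\end{proof}

The next lemma lets us work with models from now on. It is the only place where genericity is used.

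\begin{lemma}[Sliding]\label{lem:slide}
Let $\Gamma_O$ be a model of $O$ for each $O\in\OO$. There is a homeomorphism $h$ of the plane, preserving every leaf and its orientation, such that each $h(\Gamma_O)$ is a proper transverse trajectory of $O$.
\end{lemma}

\begin{proof}
For $x\in O\in\OO$, let $I_x$ be the leaf segment from $x$ to $\Gamma_O$. By genericity these segments lie on distinct leaves. They form a locally finite family. Indeed, let $z_n\in I_{x_n}$ and $\psi\in\partial_LC_O$. Then $z_n-\sigma_\psi(\phi_n)$ lies between $x_n-\sigma_\psi(\phi_n)$ and $(\Gamma_O-\sigma_\psi)(\phi_n)$, which have the same infinite limit. So $(z_n)_{n\ge0}$ has no accumulation point, by Lemma~\ref{lem:limit}(ii), and likewise for $n\le0$.

The $I_x$ therefore lie in the interiors of pairwise disjoint flow boxes that form a locally finite family. In the box of $I_x$, let $h$ move points along the leaves, fix the boundary, and send the point $\Gamma_O\cap I_x$ to $x$. Let $h$ be the identity elsewhere.
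\end{proof}

\section{Sided preorders of orbits}

The relation $\lesssim_L$ records the sign of a limit.

\begin{proposition}\label{prop:compare}
Let $\Gamma,\Gamma'$ be models of orbits $O,O'$ that are not forward asymptotic, and suppose that $A=C_O\cap C_{O'}\ne\varnothing$. At the forward end of $A$, the function $\Gamma'-\Gamma$ tends to $+\infty$ or to $-\infty$. The limit is $+\infty$ if and only if $O\lesssim_LO'$.
\end{proposition}

\begin{proof}
If $A$ is bounded above in $C_O$, say that $O$ \emph{exits} through its supremum $\psi$. Then $\psi$ is the only leaf of $C_O\cap\partial_LA$, the sets $\partial_LA$ and $\partial_LC_O$ are disjoint, and we may take $\sigma_\psi=\Gamma$. If $O$ does not exit, then $A$ and $C_O$ have the same forward end and $\partial_LA=\partial_LC_O$. The same applies to $O'$. In each of the following four cases, only the indicated condition can give $O\lesssim_LO'$.
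\begin{enumerate}[(L1)]
\item The orbits exit through $\psi$ and $\psi'$. These leaves are distinct, since a common one would belong to $A$. Apply \eqref{eq:order} to $\Gamma'-\Gamma=\sigma_{\psi'}-\sigma_\psi$.
\item Only $O$ exits, through $\psi$. Then $\Gamma'-\Gamma=\Gamma'-\sigma_\psi$ tends to $+\infty$ if $\psi\in\tp LO'$, and to $-\infty$ otherwise.
\item Only $O'$ exits, through $\psi'$. Then $\Gamma'-\Gamma=\sigma_{\psi'}-\Gamma$ tends to $+\infty$ if $\psi'\in\bt LO$, and to $-\infty$ otherwise.
\item Neither exits. The two cuts differ, so one of $\tp LO$, $\tp LO'$ strictly contains the other. Take $\psi$ in the difference and write $\Gamma'-\Gamma=(\Gamma'-\sigma_\psi)-(\Gamma-\sigma_\psi)$. This tends to $+\infty$ if $\tp LO\subset\tp LO'$, and to $-\infty$ otherwise.\qedhere
\end{enumerate}
\end{proof}

Thus two orbits that cross a common leaf, and are asymptotic in neither direction, have a weak $\F$-transverse intersection exactly when the limits of $\Gamma'-\Gamma$ at the two ends of $A$ are opposite.

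\section{Proper transverse trajectories with minimal intersections}

\subsection{General position}
A family of models $(\Gamma_O)_{O\in\OO}$ is \emph{simple} if:
\begin{enumerate}[(S1)]
\item whenever $O\neq O'$ are forward (backward) asymptotic, $|\Gamma_{O'}-\Gamma_O|\ge1$ near the forward (backward) end;
\item there are finitely many intersection points, and each is a \emph{crossing}: it lies on exactly two of the lines, and their difference changes sign there.
\end{enumerate}
By Proposition~\ref{prop:compare}, (S1) implies that for all $O\ne O'$,
\begin{equation}\label{eq:apart}
|\Gamma_{O'}-\Gamma_O|\ge1\quad\text{outside a compact subset of the interval }C_O\cap C_{O'}.
\end{equation}

\begin{lemma}
Simple families exist.
\end{lemma}

\begin{proof}
Add the lines one at a time. Given $\Gamma_1,\dots,\Gamma_{k-1}$, take a model $\Gamma$ of the next orbit. If some earlier orbits are forward asymptotic to it, modify $\Gamma$ so that near the forward end it equals $1+\max_j\Gamma_j$, the maximum being over those orbits. Do the same at the backward end. The result is a model, and (S1) holds. Adding a suitable constant $c\ge0$, we may assume that $\Gamma$ avoids the earlier crossings. By \eqref{eq:apart}, the sets $\Gamma\cap\Gamma_j$ are now compact and pairwise disjoint.

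In the parameter of $\Gamma$, the closed $\delta$-neighborhood of the zero set of $\Gamma-\Gamma_j$ is a finite union of compact intervals whose endpoints are not zeros. On each of them, replace $\Gamma-\Gamma_j$ by the affine function with the same end values. The new arc meets $\Gamma_j$ at most once, and crosses it if it does. For small $\delta$ it stays close to $\Gamma\cap\Gamma_j$, so it meets no other line. Doing this for every $j$ gives (S2).
\end{proof}

\subsection{Resolving crossings}
Suppose that two transversals of a family satisfying (S2) cross at $p$. To \emph{resolve} $p$, join the part of each that precedes $p$ to the part of the other that follows $p$. Near $p$, the new transversals are the graphs of the minimum and the maximum of the two old functions. Separate them by subtracting from the minimum a small bump function supported near $p$. The resulting family satisfies (S2) and has the same crossings as before, except $p$. Its tails are unchanged, but two forward tails have been exchanged.

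\begin{proposition}\label{prop:min}
In a simple family with the least number of crossings, $\Gamma_O$ and $\Gamma_{O'}$ meet exactly once if $O$ and $O'$ have a weak $\F$-transverse intersection, and are disjoint otherwise.
\end{proposition}

\begin{proof}
If two lines crossed twice, we could resolve both crossings. Their tails would be exchanged twice, giving a simple family with fewer crossings. If the lines of two forward or backward asymptotic orbits crossed, we could resolve that crossing. The two new lines would still be models of the two orbits, and (S1) would persist, because tails are only permuted among asymptotic orbits. This again contradicts minimality.

So any two lines meet at most once, and those of asymptotic orbits are disjoint. Orbits with no common leaf also have disjoint lines. For any remaining pair, $\Gamma_{O'}-\Gamma_O$ has infinite limits at both ends and at most one zero, where it changes sign. It has a zero exactly when these limits are opposite, which by Proposition~\ref{prop:compare} means a weak $\F$-transverse intersection.
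\end{proof}

Applying Lemma~\ref{lem:slide} to this family gives trajectories that satisfy Theorem~\ref{C}(i).

\begin{proof}[Proof of Theorem~\ref{B}]
Resolve all the crossings of a simple family. This gives $\#\OO$ disjoint transversals. Together they still cross $\phi$ exactly $\#\OO$ times, so each of them meets $\phi$. Label them by their forward tails and keep only their parts in $\overline{L(\phi)}$. The ray labelled $O$ is a graph over $\{\chi\in C_O:\chi\ge\phi\}$. Extend it to a graph over $C_O$ with the backward tail of the original model of $O$, and apply Lemma~\ref{lem:slide}. We obtain proper transverse trajectories $\Gamma_O$ that are disjoint in $\overline{L(\phi)}$.

If $\Gamma_{O'}-\Gamma_O$ is positive at $\phi$, it stays positive up to the forward end of $C_O\cap C_{O'}$. Then $O\lesssim_LO'$, by (L4) if the orbits are forward asymptotic and by Proposition~\ref{prop:compare} otherwise.
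\end{proof}

\section{Proof of Theorem \ref{C}}

It remains to obtain the picture in the disk.

\subsection{The circle at infinity}

\begin{lemma}\label{lem:disk}
Given a simple family, there is a homeomorphism $\varphi_0:\R^2\to\D$ under which each leaf extends to an arc with distinct endpoints on $\partial\D$, and the ends of the $\Gamma_O$ converge to pairwise distinct points of $\partial\D$.
\end{lemma}

\begin{proof}
Let $\RR_0$ be the set of ends of the lines $\Gamma_O+t$, for $O\in\OO$ and $|t|<\frac12$. By \eqref{eq:apart}, the bands $\Gamma_O+(-\frac12,\frac12)$ are disjoint outside a compact set. So $\RR_0$ is ordered as $2\,\#\OO$ consecutive open intervals, and the rational values of $t$ give a separating subset.

Cover $\F$ by leaf domains $A_1,A_2,\dots$ Each $A_k\setminus\bigcup_{j<k}A_j$ is a finite union of open intervals and points of $A_k$. Thus $\F$ is partitioned into countably many leaf domains and single leaves. The ends of the leaves of one such domain form a set $\RR_i$ ordered as two open intervals, so it has a countable separating subset. Let each end of a single leaf form a set $\RR_i$ by itself. All the germs are disjoint, because a transversal meets a leaf at most once, so Theorem~\ref{thm:bonatti} applies.

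Only the single leaves remain to be checked. If both ends of one converged to the same point, so would both ends of every leaf on one of its sides. That side contains uncountably many leaves, hence a leaf from a domain of the partition, which is a contradiction.
\end{proof}

\subsection{Triangle flips}
An \emph{arrangement} is a finite labelled family of oriented arcs in a closed disk, meeting the boundary exactly at their endpoints, such that the endpoints are distinct, any two arcs are disjoint or have a single common point where they cross, and no three are concurrent.

Fix the cyclic order of the endpoints. It determines which pairs cross, and in which direction. The \emph{type} of an arrangement is the order in which each arc meets the others. Two arrangements of the same type differ by a homeomorphism of the closed disk. Indeed, the plane graphs formed by the arcs and the boundary circle are isomorphic, with the same cyclic order of edges at each vertex. So the boundaries of their faces, which are Jordan curves, correspond, and the Schoenflies theorem applies face by face.

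A \emph{triangle} is a triple of pairwise crossing arcs, on each of which the crossings with the other two are consecutive. To \emph{flip} it is to push one side across the opposite vertex. On types, a flip transposes these three pairs of consecutive crossings, and it is its own inverse. The next lemma is the version for chords of Ringel's theorem \cite{Rin57} (compare \cite{CIM}). We include the usual argument, which goes back to Steinitz.

\begin{lemma}\label{lem:ringel}
Any two types with the same cyclic order of endpoints are related by flips.
\end{lemma}

\begin{proof}
We use induction on the number of arcs. Among the open intervals of the circle bounded by the two endpoints of an arc, choose a minimal one $J$. Let $\alpha$ be that arc and $H$ the open region between $\alpha$ and $J$. No arc has both endpoints in $J$, so every arc meeting $H$ runs across it from $\alpha$ to $J$.

Suppose that $H$ contains a crossing. Call \emph{wedge} a region bounded by $\alpha$ and two arcs $\beta,\gamma$ that cross in $H$, whose side on $\beta$ has no crossing in its interior. Wedges exist: follow an arc from $\alpha$ to its first crossing in $H$. Take a minimal wedge. If its side on $\gamma$ had an interior crossing, the arc through the one nearest to $\alpha$ would enter the wedge and could leave only through $\alpha$, cutting off a smaller wedge. So that side has none. Neither does the side on $\alpha$, since an arc entering there could not leave. Thus $\alpha,\beta,\gamma$ form a triangle, and flipping it removes a crossing from $H$.

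We may therefore assume, for both arrangements, that $H$ contains no crossing. Then $\alpha$ meets the other arcs in the order of their endpoints in $J$. Removing the side $H$ leaves two arrangements in smaller disks, with one arc fewer and the same cyclic order of endpoints. By induction, flips in the smaller disk make the types agree.
\end{proof}

\begin{lemma}\label{lem:flip}
In a simple family whose lines meet pairwise at most once, any triangle can be flipped by modifying one line on a compact set, so that the family remains simple.
\end{lemma}

\begin{proof}
Any two vertices lie on a common transversal, so their leaves are ordered, say $a<b<c$. Name the lines so that $\Gamma_1,\Gamma_2$ cross on $a$, the lines $\Gamma_2,\Gamma_3$ on $b$, and $\Gamma_1,\Gamma_3$ on $c$. Use the coordinates of $\Gamma_1$ and put $u_j=\Gamma_j-\Gamma_1$. By symmetry, assume $u_2(b)>0$.

For small $\eta>0$, let $w=u_2$ on $[a-\eta,b]$ and $w=u_3$ on $[b,c+\eta]$. Then $w$ is positive on $(a,c)$ and negative outside $[a,c]$, and its graph meets no fourth line. Near $b$ we have $w=\min(u_2,u_3)$, since otherwise $\Gamma_2$ would enter the triangle at its middle vertex and could not leave.

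Choose a continuous function $\varepsilon>0$ on $[a-\eta,c+\eta]$ such that, on $[b-\eta,b+\eta]$, the function $\varepsilon-|u_2-u_3|$ is positive on a small open interval around $b$ and negative outside its closure. It can be taken uniformly as small as we wish. Over $[a-\eta,c+\eta]$, replace $\Gamma_1$ by the graph of $\max(0,w+\varepsilon)$. For small $\varepsilon$, this arc has the same endpoints as the old one. It crosses $\Gamma_3$ just before $b$ and $\Gamma_2$ just after $b$, and has no other intersections. This is the flip.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Take the family $(\Gamma_O)$ of Proposition~\ref{prop:min} and the map $\varphi_0$ of Lemma~\ref{lem:disk}. The closures of the $\varphi_0(\Gamma_O)$ form an arrangement. Choose straight chords whose endpoints have the same cyclic order, no three of them concurrent. By Lemmas~\ref{lem:ringel} and~\ref{lem:flip}, we can modify the $\Gamma_O$ on a compact set so that the two arrangements have the same type. They remain models, and the same pairs cross, once each. Hence a homeomorphism $g$ of $\overline{\D}$ sends the $\varphi_0(\Gamma_O)$ to the chords.

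Let $h$ be given by Lemma~\ref{lem:slide}. The proper transverse trajectories $h(\Gamma_O)$ satisfy (i). Since $h$ preserves every leaf, they satisfy (ii) with $\varphi=g\circ\varphi_0\circ h^{-1}$.
\end{proof}

\begin{thebibliography}{Sch25b}

\bibitem[AO91]{AO} J. M. Aarts and L. G. Oversteegen, \emph{Flowbox manifolds}, Trans. Amer. Math. Soc. \textbf{327} (1991), 449--463.

\bibitem[Bon26]{Bon} C. Bonatti, \emph{Action on the circle at infinity of foliations of $\R^2$}, Enseign. Math. \textbf{72} (2026), 85--146; arXiv:2301.04530.

\bibitem[Bro12]{Bro} L. E. J. Brouwer, \emph{Beweis des ebenen Translationssatzes}, Math. Ann. \textbf{72} (1912), 37--54.

\bibitem[CIM98]{CIM} E. B. Curtis, D. Ingerman and J. A. Morrow, \emph{Circular planar graphs and resistor networks}, Linear Algebra Appl. \textbf{283} (1998), 115--150.

\bibitem[FHS82]{FHS} M. Freedman, J. Hass and P. Scott, \emph{Closed geodesics on surfaces}, Bull. London Math. Soc. \textbf{14} (1982), 385--391.

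\bibitem[Han99]{Han} M. Handel, \emph{A fixed-point theorem for planar homeomorphisms}, Topology \textbf{38} (1999), 235--264.

\bibitem[LC04]{LC04} P. Le Calvez, \emph{Une version feuillet\'ee du th\'eor\`eme de translation de Brouwer}, Comment. Math. Helv. \textbf{79} (2004), 229--259.

\bibitem[LC05]{LC05} P. Le Calvez, \emph{Une version feuillet\'ee \'equivariante du th\'eor\`eme de translation de Brouwer}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{102} (2005), 1--98.

\bibitem[LCT18]{LCT} P. Le Calvez and F. A. Tal, \emph{Forcing theory for transverse trajectories of surface homeomorphisms}, Invent. Math. \textbf{212} (2018), 619--729.

\bibitem[Mat82]{Mat} J. N. Mather, \emph{Foliations of surfaces I: an ideal boundary}, Ann. Inst. Fourier \textbf{32} (1982), 235--261.

\bibitem[Rin56]{Rin56} G. Ringel, \emph{Teilungen der Ebene durch Geraden oder topologische Geraden}, Math. Z. \textbf{64} (1956), 79--102.

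\bibitem[Rin57]{Rin57} G. Ringel, \emph{\"Uber Geraden in allgemeiner Lage}, Elem. Math. \textbf{12} (1957), 75--82.

\bibitem[Sch25a]{Sch1} N. Schuback, \emph{Refined methods in foliated Brouwer theory}, arXiv:2510.17616.

\bibitem[Sch25b]{Sch2} N. Schuback, \emph{A foliated viewpoint on homotopy Brouwer theory}, arXiv:2512.07510.

\bibitem[Whi33]{Whi} H. Whitney, \emph{Regular families of curves}, Ann. of Math. \textbf{34} (1933), 244--270.

\end{thebibliography}

\end{document}
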